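\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\def\RR{{\mathbb R}} \def\TT{{\mathbb T}} \def\ZZ{{\mathbb Z}} \def\CC{{\mathbb C}}

\title{Anomalous partially hyperbolic diffeomorphisms by gluing time-one maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Bonatti, Parwani and Potrie: there is an absolutely partially hyperbolic, robustly dynamically coherent diffeomorphism of a closed $3$-manifold which agrees with the time-one map of a non-transitive Anosov flow on its chain recurrent set, and has no non-trivial iterate isotopic to the identity. We glue two copies of a suspended $DA$ flow by an explicit map which matches their time-one maps but not the flows. No large parameter is needed: the required transversality is the inequality $1+k\sin^2\theta>0$. The Anosov flow is the case $k=0$ of the same construction.

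\medskip
\noindent\textbf{Keywords:} Partial hyperbolicity, dynamical coherence, non-transitive Anosov flows.
\end{abstract}

\section{Introduction}

For some years it was expected that a dynamically coherent partially hyperbolic diffeomorphism in dimension $3$ is, up to finite covers and iterates, leaf conjugate to an Anosov automorphism, a skew product, or the time-one map of an Anosov flow. The conjecture is due to Pujals in the transitive case (see \cite{BW}), and to Rodriguez Hertz, Rodriguez Hertz and Ures in the coherent case. Bonatti, Parwani and Potrie \cite{BPP} disproved the latter by composing a Dehn twist with the time-$N$ map of a Franks--Williams flow \cite{FW}, for $N$ large.

Their method was extended to all non-transitive Anosov flows on orientable $3$-manifolds in \cite{BZ}, and to transitive ones in \cite{BGP,BGHP}. A general realization theorem for self orbit equivalences is now available \cite[Appendix B]{BM}. These results start from an Anosov flow and produce the diffeomorphism by an approximation argument. The purpose of this paper is to prove the original theorem by an exact computation, without assuming that any Anosov flow is given.

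\subsection{Preliminaries}

Let $f$ be a diffeomorphism of a closed $3$-manifold $M$ preserving a continuous splitting $TM=E^{ss}\oplus E^c\oplus E^{uu}$ into line bundles. It is \emph{absolutely partially hyperbolic} if there are $\ell\geq 1$ and $a<1<a'$ such that, at every point,
$$\|Df^\ell|_{E^{ss}}\|<a<\|Df^\ell|_{E^{c}}\|<a'<\|Df^\ell|_{E^{uu}}\|.$$
We will obtain a stronger property: there are $C\geq1$ and $\mu\in(0,1)$ such that, at every point and for all $n\geq0$,
\begin{equation}\label{e.rates}
\begin{gathered}
\|Df^n|_{E^{ss}}\|\leq C\mu^n,\qquad \|Df^n|_{E^{uu}}\|\geq C^{-1}\mu^{-n},\\
C^{-1}\leq\|Df^n|_{E^{c}}\|\leq C.
\end{gathered}
\end{equation}

One calls $f$ \emph{dynamically coherent} when $E^{ss}\oplus E^c$ and $E^c\oplus E^{uu}$ are tangent to invariant foliations, and \emph{robustly} so when this holds throughout a $C^1$-neighborhood of $f$. A \emph{leaf conjugacy} between two such maps is a homeomorphism which matches their center foliations and conjugates their actions on the sets of center leaves.

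\subsection{Statements of results}

\begin{theo}[Bonatti--Parwani--Potrie]\label{t.main}
There exist a closed orientable $3$-manifold $M$, a non-transitive Anosov flow $X$ on $M$, and a diffeomorphism $f$ of $M$ with the following properties:
\begin{enumerate}
\item $f$ is absolutely partially hyperbolic;
\item $f$ is robustly dynamically coherent;
\item $f$ equals the time-one map $X_1$ on the chain recurrent set of $f$;
\item no iterate $f^n$ with $n\neq0$ is isotopic to the identity.
\end{enumerate}
\end{theo}

The explicit form of the example also makes its consequence for the conjecture easy to check.

\begin{coro}\label{c.models}
No finite lift of an iterate $f^n$, $n\neq0$, is leaf conjugate to an Anosov automorphism of $\TT^3$, to a skew product with circle fibers over an Anosov map of $\TT^2$, or to the time-one map of an Anosov flow.
\end{coro}

The proof of Theorem~\ref{t.main} quotes one result, the classical Theorem~\ref{t.neutral}, which passes from \eqref{e.rates} to robust coherence exactly as in \cite{BPP}. Everything else is proved here. In particular, we do not use the Franks--Williams theorem, their normal form for the foliations on a transverse torus, or the limit $N\to\infty$ of \cite{BPP}.

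Several ideas are borrowed. The $DA$ map is due to Smale \cite{Sm}. Gluing two $DA$ diffeomorphisms along their basins goes back to Franks and Robinson \cite{FR}, and gluing two suspensions so that the weak foliations become transverse goes back to \cite{FW}. From \cite{BPP} we take the direction of the twist, the use of two sources to detect it in homology, and the principle that transversality between an attractor and a repeller gives partial hyperbolicity. Using a sign instead of a smallness condition is familiar from surgery on Anosov flows \cite{HT,Go}. What we add is the gluing formula \eqref{e.J} and the resulting proof.

\subsection{Organization of the paper}

Section~\ref{s.informal} explains the idea. The $DA$ map is built in Section~\ref{s.DA}, and the example in Section~\ref{s.gluing}. Section~\ref{s.ph} proves \eqref{e.rates}, and hence item~1 of Theorem~\ref{t.main}. Items 3, 2 and 4 are treated in Sections~\ref{s.flow}, \ref{s.coherence} and \ref{s.isotopy} respectively.

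\section{Informal description of the gluing}\label{s.informal}

Suspend a $DA$ map whose sources are homotheties of ratio $\lambda$. The basin of a repelling orbit, with that orbit removed, is the product of the torus $\CC^*/(z\sim\lambda z)$ with a line, and the flow is translation along the line. The weak stable foliation is given by $\operatorname{Re}z=\text{const}$. The homotheties $z\mapsto\lambda^tz$ preserve this foliation and form a circle action of period one.

Glue this flow to a reversed copy of itself along the basins, exchanging the real and imaginary axes. This gives a Franks--Williams flow. Now let the gluing also turn along the circle action, at a constant integer speed $k$. The two flows no longer match, but their time-one maps still do, and they define $f$.

Both the stable bundles of the attractor and the unstable bundles of the repeller are explicit in the basins. The turning adds the term $k\sin^2(\arg z)$ to the quantity which measures their transversality. In \cite{BPP} the twist is spread over a long time to make its effect small. Here its effect is not small, but for $k\geq0$ it has the right sign.

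\section{A $DA$ map with two conformal sources}\label{s.DA}

The automorphism $B=\left(\begin{smallmatrix}3&1\\2&1\end{smallmatrix}\right)$ of $\TT^2=\RR^2/\ZZ^2$ fixes $\sigma_1=(0,0)$ and $\sigma_2=(\frac12,0)$. Choose linear coordinates in which $B(u,s)=(\lambda u,\lambda^{-1}s)$, where $\lambda=2+\sqrt3$, and use the metric $du^2+ds^2$. After rescaling the coordinates, the discs $D_1,D_2$ of radius $4$ around $\sigma_1,\sigma_2$ are embedded and disjoint. In $D_j$ we center the coordinates at $\sigma_j$ and write $\rho=\sqrt{u^2+s^2}$.

\begin{prop}\label{p.DA}
There is a smooth orientation preserving diffeomorphism $\varphi$ of $\TT^2$ such that:
\begin{itemize}
\item[(a)] $\varphi^*du=\lambda\,du$;
\item[(b)] $\varphi(u,s)=(\lambda u,\lambda s)$ near $\sigma_1$ and $\sigma_2$;
\item[(c)] $\|D\varphi\,\partial_s\|<1$ on the compact invariant set $\Lambda=\TT^2\setminus(W_1\cup W_2)$, where $W_j=\{x:\varphi^{-n}(x)\to\sigma_j\text{ as }n\to+\infty\}$.
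\end{itemize}
\end{prop}

\begin{proof}
Take a smooth non-decreasing function $b$, equal to $\lambda^{-1}$ on $[0,1]$ and to $\lambda$ on $[3,\infty)$, with $b(2)=1$ and $b'(2)>0$. Define $\psi=B^{-1}$ outside the discs, and
$$\psi(u,s)=(\lambda^{-1}u,\ b(\rho)s)\quad\text{on }D_j.$$
There $D\psi\,\partial_s=(b(\rho)+b'(\rho)s^2/\rho)\,\partial_s$, with a positive coefficient. Thus $B\circ\psi$ maps each chord $u=\text{const}$ of $D_j$ diffeomorphically onto itself, and $\psi$ is an orientation preserving diffeomorphism. Its inverse $\varphi$ satisfies (a) and (b).

We have $\|D\psi\,\partial_s\|>1$ except at the points of $D_j$ with $\rho<2$, or with $\rho=2$ and $s=0$. Points of the first kind lie in $W_j$, because $\rho\circ\psi\leq b(\rho)\rho$ and $b(\rho)<1$. Points of the second kind are sent by $\psi$ to points of the first kind. So $\|D\psi\,\partial_s\|>1$ on $\Lambda$, which is (c).
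\end{proof}

\section{The example: gluing two time-one maps}\label{s.gluing}

Let $S$ be the quotient of $\TT^2\times\RR$ by $(x,y+1)\sim(\varphi(x),y)$, and let $Z_t$ be the flow of $Z=\partial_y$. The function $y\colon S\to\RR/\ZZ$ and the form $\omega=\lambda^y du$ are well defined, and
$$y\circ Z_1=y,\qquad Z_1^*\omega=\lambda\omega.$$
Hence $Z_1$ preserves the bundles
$$E^{ss}=\ker\omega\cap\ker dy=\RR\,\partial_s,\qquad E^{cs}=\ker\omega=E^{ss}\oplus\RR Z.$$
Denote by $\gamma_j$, $V_j$ and $A$ the suspensions of $\sigma_j$, $W_j\setminus\{\sigma_j\}$ and $\Lambda$. Put
$$V=V_1\sqcup V_2,\qquad P=V\sqcup A=S\setminus(\gamma_1\cup\gamma_2),\qquad T=\CC^*/(z\sim\lambda z).$$

\begin{lemm}\label{l.coordinates}
Each $V_j$ has coordinates $(z,r)\in T\times\RR$, $z=u+iv$, in which
$$Z=\partial_r,\qquad E^{cs}=\ker du,\qquad y=r-\log_\lambda|z|\pmod 1.$$
Setting $r=+\infty$ on $A$ makes $r$ continuous on $P$, and the sets $\{r\geq c\}$, $c\in\RR$, are compact and connected.
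\end{lemm}

\begin{proof}
By (b), the local coordinate $u+is$ at $\sigma_j$ extends to a diffeomorphism $z\colon W_j\to\CC$ with $z\circ\varphi=\lambda z$. By (a), $d(\operatorname{Re}z)=du$ on all of $W_j$. So $V_j$ is the quotient of $\CC^*\times\RR$ by $(z,y+1)\sim(\lambda z,y)$. The function $r=y+\log_\lambda|z|$ descends to this quotient and gives the required coordinates.

The union of $\gamma_j$ with $V_j\cap\{r\leq c\}$ is the compact solid torus $|z|\leq\lambda^{c-y}$ around $\gamma_j$, which gives continuity. The set $\{r\geq c\}$ is what remains of $S$ when the interiors of these two solid tori are removed.
\end{proof}

Fix an integer $k\geq0$, and let $k_1=k$ and $k_2=0$. Define $J\colon V\to V$ by
\begin{equation}\label{e.J}
J(u+iv,\ r)=\big(\lambda^{k_jr}(v+iu),\ -r\big)\quad\text{on }V_j.
\end{equation}
This is an orientation preserving involution. Since $\lambda^{k_j}z=z$ in $T$, it satisfies
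\begin{equation}\label{e.reverse}
J\circ Z_1=Z_{-1}\circ J.
\end{equation}

Let $M=M_k$ be obtained from two copies of $P$ by gluing their open subsets $V$ by $J$. We identify $P$ with the first copy. Exchanging the copies defines a smooth involution $\iota=\iota_k$ of $M$, equal to $J$ on $V$. With $R=\iota(A)$ we have
$$M=R\sqcup V\sqcup A.$$
The function $r$ extends continuously by $-\infty$ on $R$, and $r\circ\iota=-r$. Two points with the same value of $r$ lie in a common copy of $P$, so $M$ is Hausdorff. It is compact and connected, being the union of
$$K=\{r\geq0\}\quad\text{and}\quad\iota(K)=\{r\leq0\},$$
and it is orientable because $S$ is orientable and $J$ preserves orientation. We give $M$ an $\iota$-invariant Riemannian metric.

By \eqref{e.reverse}, the formulas
$$f=Z_1\ \text{ on }P,\qquad f=\iota\circ Z_{-1}\circ\iota\ \text{ on }\iota(P)$$
define a smooth diffeomorphism $f=f_k$ of $M$. It satisfies $\iota f\iota=f^{-1}$ and $r\circ f=r+1$. We will show that $f_k$ proves Theorem~\ref{t.main} for every $k\geq1$.

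\section{Proving partial hyperbolicity}\label{s.ph}

The bundles $E^{ss}\subset E^{cs}$ are defined and $f$-invariant on $P$. Their images $E^{uu}=\iota_*E^{ss}$ and $E^{cu}=\iota_*E^{cs}$ are defined and $f$-invariant on $\iota(P)$. On $V$ we have all four, and we put $E^c=E^{cs}\cap E^{cu}$.

\begin{lemm}\label{l.transverse}
On $V$, the line $E^{ss}$ is transverse to $E^{cu}$ and the line $E^{uu}$ is transverse to $E^{cs}$. Consequently $TV=E^{ss}\oplus E^c\oplus E^{uu}$.
\end{lemm}

\begin{proof}
We compute in the cover $\CC^*\times\RR$ of $V_j$. By \eqref{e.J}, $E^{cu}$ is the kernel of $J^*du=d(\lambda^{k_jr}v)$. By Lemma~\ref{l.coordinates}, $E^{ss}=\ker du\cap\ker dy$ is spanned by
$$e=\partial_v+\frac{v}{|z|^2\log\lambda}\,\partial_r.$$
Therefore
\begin{equation}\label{e.key}
d(\lambda^{k_jr}v)(e)=\lambda^{k_jr}\Big(1+k_j\frac{v^2}{|z|^2}\Big)>0.
\end{equation}
Applying $\iota$ gives the other transversality.
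\end{proof}

\begin{lemm}\label{l.extension}
The splitting of Lemma~\ref{l.transverse} extends to a continuous invariant splitting on $P$, and \eqref{e.rates} holds at the points of $K$.
\end{lemm}

\begin{proof}
\emph{The stable bundle.} The map $f=Z_1$ acts as $\varphi$ on each fiber $\TT^2\times\{y\}$. By (c), some iterate of $Df$ contracts $E^{ss}$ uniformly over $A$, and hence over some set $\{r\geq c\}$. This set is forward invariant and contains $f^n(K)$ for $n\geq c$. Since also $f_*Z=Z$, there are $C$ and $\mu\in[\lambda^{-1},1)$ such that
\begin{equation}\label{e.cs}
\|Df^n|_{E^{ss}}\|\leq C\mu^n,\qquad\|Df^n|_{E^{cs}}\|\leq C\qquad\text{on $K$, for }n\geq0.
\end{equation}
By Lemma~\ref{l.transverse} there are unique sections $e^c$ of $E^c$ and $e^u$ of $E^{uu}$ over $V$ with $dy(e^c)=1$ and $\omega(e^u)=1$. Uniqueness gives
\begin{equation}\label{e.eigen}
f_*e^c=e^c,\qquad f_*e^u=\lambda e^u.
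\end{equation}

\emph{The center bundle.} The field $e^c-Z$ is an $f$-invariant section of $E^{ss}$, bounded on the compact set $\{0\leq r\leq1\}$. By \eqref{e.cs} it tends to $0$ as $r\to+\infty$. So $e^c$ extends continuously by $Z$ on $A$.

\emph{The unstable bundle.} Using a partition of unity, choose a continuous vector field $\xi_0$ on $P$ with $\omega(\xi_0)=1$ and $\xi_0=e^u$ on $\{r\leq1\}$. Let $\xi_n=\lambda^{-n}f^n_*\xi_0$. Then $\omega(\xi_n)=1$, and $\xi_n=e^u$ on $\{r\leq n+1\}$. The field $\xi_1-\xi_0$ is a section of $E^{cs}$ supported in $K$, so \eqref{e.cs} gives
$$\|\xi_{n+1}-\xi_n\|=\lambda^{-n}\|f^n_*(\xi_1-\xi_0)\|\leq C\lambda^{-n}\sup\|\xi_1-\xi_0\|.$$
Thus $\xi_n$ converges uniformly to a continuous extension of $e^u$ to $P$.

The extended fields still satisfy \eqref{e.eigen}, and $\omega(e^c)=0$, $dy(e^c)=1$, $\omega(e^u)=1$. Hence they span a complement of $E^{ss}$, and their norms are bounded above and away from zero on $K$. As $f(K)\subset K$, the estimates \eqref{e.rates} on $K$ follow from \eqref{e.cs} and \eqref{e.eigen}, after increasing $C$.
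\end{proof}

\begin{theo}\label{t.ph}
For every $k\geq0$, the diffeomorphism $f_k$ satisfies \eqref{e.rates} on $M$. In particular, it is absolutely partially hyperbolic.
\end{theo}

\begin{proof}
On $V$, the involution $\iota$ preserves $E^c$ and exchanges $E^{ss}$ with $E^{uu}$. Transporting Lemma~\ref{l.extension} by $\iota$ therefore extends the splitting continuously across $R$. Since $\iota f\iota=f^{-1}$ and the bundles are lines, it also gives \eqref{e.rates} along orbit segments contained in $\iota(K)$. Finally, $r$ does not decrease along orbits. So any orbit segment consists of at most one piece in $\iota(K)$, one further step, and one piece in $K$. Multiplying the estimates gives \eqref{e.rates} with a larger $C$.
\end{proof}

\section{The non-transitive Anosov flow}\label{s.flow}

\begin{prop}\label{p.flow}
For every $k\geq0$, there is a non-transitive Anosov flow $X$ on $M_k$ such that $X_1=f_k$ on $A\cup R$. The chain recurrent set of $f_k$ is contained in $A\cup R$.
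\end{prop}

\begin{proof}
Suppose first that $k=0$. Then $J_*Z=-Z$, so $Z$ and $-\iota_*Z$ fit together into a non-singular vector field $Y$ on $M_0$ whose time-one map is $f_0$. By \eqref{e.rates}, $E^{ss}$ and $E^{uu}$ consist of the vectors whose forward, respectively backward, iterates tend to zero, and $E^c$ consists of the vectors with bounded orbit. Hence the flow preserves the splitting and $E^c=\RR Y$. So $Y$ is Anosov. It is not transitive, since $r$ increases at unit speed on the open invariant set $V$.

For general $k$, take a smooth function $\chi$ with $\chi(r)=0$ for $r\geq1$ and $\chi(r)=-kr$ for $r\leq-1$. Define a diffeomorphism $H$ from $P\subset M_0$ to $P\subset M_k$ by
$$H(z,r)=(\lambda^{\chi(r)}z,\ r)\ \text{ on }V_1,\qquad H=\mathrm{id}\ \text{ on }V_2\cup A.$$
By \eqref{e.J}, $H=\iota_k\circ\iota_0$ on $V\cap\{r\leq-1\}$. This formula extends $H$ across $R$ to a diffeomorphism $M_0\to M_k$. It conjugates $f_0$ to $f_k$ on $A$, where it is the identity, and on $R$, where it is $\iota_k\circ\iota_0$. We take $X=H_*Y$.

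Lastly, let $x\in V$ and $U=\{r\geq r(x)+\frac12\}$. The interior of the compact set $U$ contains both $f(x)$ and $f(U)$. So sufficiently fine pseudo-orbits starting at $x$ enter $U$ and never leave it. As $x\notin U$, the point $x$ is not chain recurrent.
\end{proof}

\begin{rema}
On $V_1$ one has $H^{-1}f_kH(z,r)=(\lambda^{\chi(r)-\chi(r+1)}z,\ r+1)$. Thus $f_k$ is the composition of $X_1$ with a $k$-fold Dehn twist. The sign of $k$ matters: for $k=-1$ the expression \eqref{e.key} vanishes where $u=0$.
\end{rema}

\section{Robust dynamical coherence}\label{s.coherence}

We use the following general result. Coherence and plaque expansivity are given by \cite[Theorem 7.5 and Corollary 7.6]{HHU}, and persistence then follows from \cite[Theorem 7.1]{HPS}. The combined statement is recorded in \cite[Section 2.1]{Zh}.

\begin{theo}\label{t.neutral}
Let $g$ be a partially hyperbolic diffeomorphism of a closed $3$-manifold. Suppose that, for some $C\geq1$, one has $C^{-1}\leq\|Dg^n|_{E^c(x)}\|\leq C$ for all $x$ and all $n\in\ZZ$. Then $g$ and all diffeomorphisms sufficiently $C^1$-close to $g$ are dynamically coherent.
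\end{theo}

Since $E^c$ is a line bundle, the center estimate in \eqref{e.rates} holds for negative $n$ too. By Theorem~\ref{t.ph}, every $f_k$ is therefore robustly dynamically coherent.

\begin{proof}[Proof of Corollary~\ref{c.models}]
Let $k\geq1$. On $V_1$ the bundle $E^c=\ker du\cap\ker d(\lambda^{kr}v)$ is smooth and tangent to the curves
$$L_a=\{(1+ia\lambda^{-kt},\ t):t\in\RR\},\qquad a>0.$$
The form $dr$ is $f$-invariant, so by \eqref{e.rates} it is bounded on the unit center vectors over $V$. Hence $L_a$ has infinite length in both directions and is an entire center leaf. It meets $\{r=0\}$ only at $1+ia$, and $f^n(L_a)=L_{a\lambda^{kn}}$. For $n\neq0$ these are different leaves, because $1+ia$ and $1+ia\lambda^{kn}$ have different arguments. So no lift of $f^n$ fixes every center leaf, which excludes time-one maps of Anosov flows.

The other two models are excluded as in \cite{BPP}. They live on manifolds whose fundamental groups have polynomial growth, whereas a closed $3$-manifold with an Anosov flow has a fundamental group of exponential growth \cite{PT}.
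\end{proof}

\section{The isotopy class}\label{s.isotopy}

The next statement completes the proof of Theorem~\ref{t.main}.

\begin{theo}
If $k\geq1$ and $n\neq0$, then $f_k^n$ is not homotopic to the identity.
\end{theo}

\begin{proof}
We may assume $n\geq1$. By Lemma~\ref{l.coordinates} and \eqref{e.J},
$$y\circ\iota=y-(k_j+2)r\quad\text{on }V_j.$$
So there is a continuous map $\eta\colon M\to\RR/\ZZ$ equal to $y$ on $K$ and to $y\circ\iota$ on $\iota(K)$. If $f^n$ were homotopic to the identity, the map $\delta=\eta\circ f^n-\eta$ would be null-homotopic.

Since $y$ and $y\circ\iota$ are $f$-invariant, $\delta$ vanishes on $\{r\geq0\}$ and on $\{r\leq-n\}$, while
$$\delta=(k_j+2)r\pmod 1\quad\text{on }V_j\cap\{-n\leq r\leq0\}.$$
The sets $\{r\geq0\}$ and $\{r\leq-n\}$ are connected by Lemma~\ref{l.coordinates}. We can therefore form a loop which goes up from $r=-n$ to $r=0$ in $V_1$, moves to $V_2$ inside $\{r\geq0\}$, goes down to $r=-n$ in $V_2$, and closes up inside $\{r\leq-n\}$. Along this loop $\delta$ has degree
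$$(k_1+2)n-(k_2+2)n=kn\neq0.\qedhere$$
\end{proof}

\end{document}
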